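# The limiting absorption principle for discrete Wigner–von Neumann operators outside a finite set of energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Laplacian on $\mathbb Z^d$, $d\ge2$, perturbed by $q\sin(k(x_1+\dots+x_d))/|x|$ and a long-range potential, the limiting absorption principle was known only on two intervals at the edges of the spectrum. We prove it, for every $q$ and in the Agmon–Hörmander spaces, outside an explicit set of at most $2d+3$ energies. The exceptional set remains finite when $1/|x|$ is replaced by $|x|^{-\beta}$ for any $\beta>0$, and for finite sums of plane waves satisfying a mild condition on the frequencies.

## 1. Introduction

### Notation

Let $\Delta\ge0$ be the discrete Laplacian on $\ell^2(\mathbb Z^d)$. Its symbol and group velocity on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ are
$$h(\xi)=\sum_i(2-2\cos\xi_i),\qquad v(\xi)=\nabla h(\xi)=(2\sin\xi_i)_i .$$
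Write $\mathbf 1=(1,\dots,1)$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\delta_ig(x)=g(x+e_i)-g(x)$. For $j\geq 0$ let $A_j=\{x\in\mathbb Z^d:2^j\le\langle x\rangle<2^{j+1}\}$, and let $\|\cdot\|_{A_j}$ be the $\ell^2(A_j)$ norm. The Agmon–Hörmander spaces $B$ and $B^*$ have norms
$$\|f\|_B=\sum_j2^{j/2}\|f\|_{A_j},\qquad \|u\|_*=\sup_j\alpha_j(u),\qquad \alpha_j(u)=2^{-j/2}\|u\|_{A_j}.$$
Let $B_0^*=\{u:\alpha_j(u)\to0\}$, so that $B\subset\ell^2\subset B_0^*$. Call $g$ *short range* if $\sum_j2^j\sup_{A_j}|g|<\infty$.

We use three classes of real long-range potentials, each condition being imposed for all $i$.

* **(L)** $V\to0$ at infinity and $\delta_iV$ is short range.
* **(L$_\rho$)** $|V|+|x_i\,\delta_iV|\le C\langle x\rangle^{-\rho}$, where $\rho>0$.
* **(L′)** $V\to0$ at infinity and $\langle x_i\rangle\langle x\rangle^{-1}\delta_iV$ is short range.

The class (L) is the standard one of Boutet de Monvel and Sahbani [BS], and it contains all real short-range potentials. The class (L$_\rho$) is the one used in [M1]. Both are contained in (L′), and (L′) equals (L) when $d=1$.

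Let $P$ be the projection onto the pure point subspace of $H$, and $P^\perp=1-P$.

**Definition.** $H$ *satisfies the LAP* (limiting absorption principle) on an open set $\Omega\subset\mathbb R$ if the following hold for every compact interval $I\subset\Omega$.

1. $H$ has finitely many eigenvalues in $I$, counted with multiplicity.
2. If $E\in I$, $u\in B_0^*$ and $Hu=Eu$, then $\langle x\rangle^su\in\ell^2$ for all $s$.
3. $\displaystyle\sup_{\operatorname{Re}z\in I,\ \operatorname{Im}z\ne0}\|(H-z)^{-1}P^\perp\|_{B\to B^*}<\infty$.

Property 3 bounds $\langle x\rangle^{-s}(H-z)^{-1}P^\perp\langle x\rangle^{-s}$ for all $s>1/2$. By standard results [RS, §§XIII.6–7], $H$ then has no singular continuous spectrum in $\Omega$, and
$$\int_{\mathbb R}\|\langle x\rangle^{-s}e^{-itH}P^\perp1_I(H)u\|^2dt\le C\|u\|^2 .$$

### Previous results

Throughout, $k,k_i\notin\pi\mathbb Z$ and $q,q_i\in\mathbb R$. Put
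$$W_0(x)=\frac{q\sin(k\,\mathbf 1\cdot x)}{|x|},\qquad W'(x)=\prod_i\frac{q_i\sin(k_ix_i)}{x_i},$$
with fixed real values assigned where a denominator vanishes.

Mandich [M1] proved a weighted resolvent bound for $\Delta+V+W_0$ under (L$_\rho$). For $d=1$ it holds locally on $(0,4)\setminus\{2\pm2\cos(k/2)\}$. For $d\ge2$ it holds locally on
$$(0,E_k)\cup(4d-E_k,4d),\qquad E_k=4-4|\cos(k/2)|. \tag{1}$$
(We follow the restatement in [GM], which omits the endpoints $0$ and $4d$.) He also treated $W'$, again only near the band edges when $d\ge2$. An auxiliary hypothesis on eigenfunctions was removed in [M2].

The best result I know is due to Golénia and Mandich [GM]. They obtain logarithmic weights and replace $\langle x\rangle^{-\rho}$ in (L$_\rho$) by rates such as $\log^{-2-\epsilon}|x|$, which gives a subclass of (L′). Their energy set is still (1), and they state that they do not know how to use commutator methods effectively on its complement. The continuous results of [GJ, JM] have a similar restriction.

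For $d=1$, Lukic [Lu] showed that slowly decaying sums of Wigner–von Neumann terms give purely absolutely continuous spectrum in $(0,4)$ outside a finite set. For $V=0$ and $d\geq3$, the potential $W'$ also falls under the $\ell^p$ scattering theory of [KM].

### New results

Fix $0<\beta\le1$ and let $N=\lfloor1/\beta\rfloor$. A *$\beta$-amplitude* is a function $w$ such that $|w|\le C\langle x\rangle^{-\beta}$ and every $\delta_iw$ is short range. An example is $q|x|^{-\beta}$. No smallness is assumed.

**Theorem 1.** *Let $w$ be a real $\beta$-amplitude, let $W=w(x)\sin(k\,\mathbf 1\cdot x)$, and let $V$ satisfy (L). Then $H=\Delta+V+W$ satisfies the LAP on $\mathbb R\setminus\mathcal T$, where*
$$\mathcal T=\big\{2d+2m\cos(jk/2):\ 0\le j\le N,\ m=-d,-d+2,\dots,d\big\}\cup\{2d\}.$$
*For $d=1$ the extra point $\{2d\}$ may be omitted. In particular $\sigma_{\rm sc}(H)=\emptyset$.*

For $W_0$ we have $N=1$, so $\#\mathcal T\le2d+3$. For $d=2$ the set is $\{0,4,8,4\pm4\cos(k/2)\}$.

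Call $\gamma\in\mathbb T^d$ *degenerate* if it has infinite order, at least one of its coordinates is $0$, and each nonzero coordinate equals plus or minus another coordinate.

**Theorem 2.** *Let $K=-K\subset\mathbb T^d$ be finite, and suppose that the group $\Gamma$ it generates has no degenerate element. There is a finite set $\mathcal T$, depending only on $d,K,N$, with the following property. If $V$ satisfies (L), the $w_\kappa$ are $\beta$-amplitudes, and*
$$W=\sum_{\kappa\in K}w_\kappa(x)e^{i\kappa\cdot x} \tag{2}$$
*is real, then $\Delta+V+W$ satisfies the LAP on $\mathbb R\setminus\mathcal T$.*

The hypothesis on $\Gamma$ always holds when $d\le2$. In every dimension it holds for rational frequencies $\kappa\in2\pi\mathbb Q^d$, for frequencies parallel to $\mathbf 1$, and for almost every choice of $\pm\kappa_1,\dots,\pm\kappa_r$.

For $d\geq2$ the classes of [M1, GM] also contain potentials that are rough across the coordinate hyperplanes and violate (L). The next theorem covers them.

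**Theorem 3.** *Let $d\ge2$ and let $W$ be as in Theorem 1 with $\beta=1$, for instance $W=W_0$.*

* *(a) If $d=2$ and $V$ satisfies (L′), then $\Delta+V+W$ satisfies the LAP outside $\{0,4,8,\ 4\pm4\cos(k/2),\ 4\pm4\cos^2(k/2)\}$.*
* *(b) If $V$ satisfies (L′), then $\Delta+V+W$ satisfies the LAP on $\{E:|E-2d|>2d|\cos(k/2)|\}\setminus\{0,4,\dots,4d\}$.*
* *(c) If $V$ satisfies (L$_\rho$) with $\rho>2/3$, then the conclusion of Theorem 1 holds.*
* *(d) If $V$ satisfies (L$_\rho$) with any $\rho>0$, then $\Delta+V+W'$ satisfies the LAP outside $\{0,4,\dots,4d\}$.*

Part (b) replaces $E_k$ in (1) by $dE_k/2$, apart from the points of $4\mathbb Z$. An improvement of this kind was anticipated in a remark in [M1].

The first-order resonant energies cannot be removed from Theorem 1.

**Proposition 4.** *Let $d\ge2$ and $0\neq m\in\{-d,-d+2,\dots,d\}$. There is a real $1$-amplitude $w$ such that $\Delta+w\sin(k\,\mathbf 1\cdot x)$ fails the LAP on every neighbourhood of $2d-2m\cos(k/2)$.*

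**What is not claimed.** For $d\ge3$ and a general $V$ in (L′), we obtain only the range in 3(b). Our estimates use position weights. They imply the position-weighted bounds of [M1, GM], but we do not extend the versions weighted by the generator of dilations. We do not decide whether the point $2d$ is needed for odd $d\geq3$.

### Method

Inside the band, $W$ couples momenta $\xi$ and $\xi+\kappa$ of equal energy. Its commutator with the generator of dilations is then not compact, even after energy localization. We replace the vector field $(\sin\xi_i)_i$ of that generator by a field $a$ that takes the *same value at coupled momenta* and still satisfies $a\cdot v>0$. Such a field exists unless a convex combination of the coupled velocities vanishes, and this happens at only finitely many energies.

The commutator and compactness arguments follow the tradition of [AH], [Me] and [GJ]. Vector fields adapted to band crossings appear, for periodic operators, in Gérard and Nier [GN].

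## 2. An elementary calculus

A *weight* is a function $\nu>0$ on $\mathbb Z^d$ with $\nu(x+y)\le C\langle y\rangle^C\nu(x)$. Sums, products and real powers of weights are weights. We write $T=O(\nu)$ if the matrix of $T$ satisfies
$$|T(x,x+y)|\le C_L\,\nu(x)\langle y\rangle^{-L}\quad\text{for all }L.$$
When parameters $z$ and $J$ are present, all constants are understood to be uniform in them.

Clearly $O(\nu)O(\nu')=O(\nu\nu')$ and $O(\nu)^*=O(\nu)$. By Schur's test, an operator $T=O(1)$ is bounded on $\ell^2$. Applying this to $\langle x\rangle^{\pm1}T\langle x\rangle^{\mp1}$ gives $\|1_{A_j}T1_{A_l}\|\le C2^{-|j-l|}$, so $T$ is also bounded on $B$ and $B^*$. For $T=O(\nu)$ it follows that
$$|\langle u,Tu\rangle|\le C\sum_x\nu|u|^2,\qquad \|Tu\|\le C\|\nu u\|.$$
Summing differences along a lattice path gives
$$|\delta_ig|\le C\nu'\ \text{for all } i,\quad T=O(\nu)\quad\Longrightarrow\quad[g,T]=O(\nu\nu'). \tag{3}$$

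For a symbol $p(x,\xi)=\sum_yp_y(x)e^{iy\cdot\xi}$, define
$$\operatorname{Op}(p)u(x)=\sum_yp_y(x)u(x+y).$$
If $p=\psi(\xi)$, we write $\psi(D)$. Let $e_\kappa$ be multiplication by $e^{i\kappa\cdot x}$. We have the exact identities
$$\operatorname{Op}(p)\psi(D)=\operatorname{Op}(p\psi),\qquad \operatorname{Op}(p)e_\kappa=e_\kappa\operatorname{Op}(p(x,\xi+\kappa)).$$

Write $p\in S^0(\nu)$ if $|\partial_\xi^\gamma p|\le C_\gamma\nu$ for all $\gamma$. In that case $\operatorname{Op}(p)=O(\nu)$. Write $p\in S^1(\nu)$ if in addition $\delta_ip\in S^0(\nu\langle x\rangle^{-1})$ for all $i$. For $r\in S^0(\nu')$ and $p\in S^1(\nu)$,
$$\operatorname{Op}(r)\operatorname{Op}(p)=\operatorname{Op}(rp)+O(\nu\nu'\langle x\rangle^{-1}),\qquad \operatorname{Op}(p)^*=\operatorname{Op}(\bar p)+O(\nu\langle x\rangle^{-1}). \tag{4}$$
Both follow by inserting $|p_{y'}(x+y)-p_{y'}(x)|\le C_L\langle y\rangle^C\langle y'\rangle^{-L}\nu(x)\langle x\rangle^{-1}$ into the matrices.

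## 3. The main estimate

In Sections 3–5, $H=\Delta+V+W$, where $V$ satisfies (L) and $W$ is as in (2). No condition on $\Gamma$ is needed until the proof of Theorem 2.

Fix $0<\theta\le(N+1)\beta-1$, and note that $\theta\le\beta\le1$. Choose a summable sequence $(\varepsilon_j)$ such that the function $\varepsilon$ equal to $\varepsilon_j$ on $A_j$ satisfies
$$|\delta_iV|+|\delta_iw_\kappa|\le\varepsilon\langle x\rangle^{-1},\qquad \varepsilon\ge\langle x\rangle^{-\theta}.$$
After replacing $\varepsilon_j$ by $\sum_l2^{-|j-l|}\varepsilon_l$, we may assume that $\varepsilon$ is a weight. The weights $\omega_n=\langle x\rangle^{-n\beta}$ satisfy
$$\omega_1\le\varepsilon,\qquad \langle x\rangle^{-\beta}\omega_n\,\omega_{N-n}\le\varepsilon\langle x\rangle^{-1}\quad(0\le n\le N). \tag{5}$$

Fix $E\in\mathbb R$ and let $X=h^{-1}(E)$. Let $\Gamma_n$ be the finite set of sums of at most $n$ elements of $K$, with $\Gamma_0=\{0\}$. Define
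$$\ell(\xi)=\inf\{n:\xi\in X+\Gamma_n\}\in\{0,1,\dots,\infty\},$$
$$U_n=\{\xi:\ell(\xi)\ge n\},\qquad Y_\kappa=\{\xi:\ell(\xi)+\ell(\xi+\kappa)\le N-1\}.$$
The sets $U_n$ are open and the sets $Y_\kappa$ are compact. Also $U_1=\mathbb T^d\setminus X$, and $U_n-\kappa\subset U_{n-1}$ for $\kappa\in K$. If $N=1$, then $Y_\kappa=X\cap(X-\kappa)$.

**Definition.** A field $a\in C^\infty(\mathbb T^d;\mathbb R^d)$ is *admissible at $E$* if $a\cdot v>0$ on $X$ and, for each $\kappa\in K$, we have $a(\xi+\kappa)=a(\xi)$ for all $\xi$ in a neighbourhood of $Y_\kappa$.

The first lemma says that each step away from $X$ gains a factor $\langle x\rangle^{-\beta}$.

**Lemma 5.** *Let $0\le n\le N$ and $\psi\in C_c^\infty(U_n)$. For $z$ in a complex neighbourhood of $E$,*
$$\psi(D)=O(\omega_n)+O(1)(H-z).$$

*Proof.* We use induction on $n$, the case $n=0$ being trivial. For $n\ge1$, choose $c>0$ with $|h-E|\ge3c$ on $\operatorname{supp}\psi$. The function $V_0=V1_{\{|V|\le c\}}$ differs from $V$ at finitely many points. For $|z-E|\le c$,
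$$r(x,\xi)=\frac{\psi(\xi)}{h(\xi)+V_0(x)-z}\in S^0(1).$$
Since $\psi(D)=\operatorname{Op}(r)(\Delta-z)+V_0\operatorname{Op}(r)$, we have
$$\psi(D)=\operatorname{Op}(r)(H-z)+[V_0,\operatorname{Op}(r)]-\operatorname{Op}(r)(V-V_0)-\operatorname{Op}(r)W. \tag{6}$$
The second and third terms are $O(\langle x\rangle^{-1})$, hence $O(\omega_n)$ because $n\beta\le1$.

Choose $\psi_\kappa\in C_c^\infty(U_{n-1})$ equal to $1$ on $\operatorname{supp}\psi-\kappa$. Then
$$\operatorname{Op}(r)w_\kappa e_\kappa=[\operatorname{Op}(r),w_\kappa]e_\kappa+w_\kappa e_\kappa\operatorname{Op}(r(x,\xi+\kappa))\,\psi_\kappa(D).$$
This is $O(\langle x\rangle^{-1})+O(\langle x\rangle^{-\beta})\psi_\kappa(D)$, and the induction hypothesis applies to $\psi_\kappa$. ∎

**Proposition 6.** *Suppose that there is an admissible field at $E$. Then $E$ has a complex neighbourhood $\mathcal U$ such that, for every $M\ge1$,*
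$$\alpha_J(u)^2\le C_M\Big(\|f\|_B\|u\|_*+\|f\|_B^2+\sum_j\varepsilon_j\min(1,2^{M(j-J)})\,\alpha_j(u)^2\Big) \tag{7}$$
*whenever $J\ge1$, $z\in\mathcal U$, $u\in B_0^*$ and $f=(H-z)u\in B$.*

*Proof.* It suffices to treat finitely supported $u$. Indeed, take $\chi\in C_c^\infty(\mathbb R^d;[0,1])$ equal to $1$ near $0$, and put $\chi_L=\chi(\cdot/L)$. Then $\|[\Delta,\chi_L]u\|_B\le C\max_{2^j\asymp L}\alpha_j(u)\to0$. Hence $(H-z)\chi_Lu\to f$ in $B$, and (7) passes to the limit.

Let $\mathcal E$ be the expression in parentheses in (7). Put
$$\mu(x)=\min(1,2^{-J}\langle x\rangle)^M,$$
which is a weight uniformly in $J$. Write $T\equiv0$ if $|\langle u,Tu\rangle|\le C\mathcal E$ for all finitely supported $u$. By Section 2,
$$O(\mu\varepsilon\langle x\rangle^{-1})\equiv0,\qquad O(1)(H-z)\equiv0,\qquad (H-\bar z)O(1)\equiv0. \tag{8}$$

*Step 1: the commutant.* Let $a$ be admissible. For small $\eta>0$, the $2d$ fields $b=a\pm\eta e_i$ are also admissible. For each $b$, choose a smooth function $\sigma_b>0$ on $\mathbb T^d$ that equals $b\cdot v$ near $X$. Choose $t_0>0$ with $t_0\max|v|\le\frac12\min\sigma_b$ for all $b$. Put
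$$R=\Lambda2^J,\qquad\langle x\rangle_R=(R^2+|x|^2)^{1/2},\qquad t_b(x,\xi)=\frac{b(\xi)\cdot x}{\langle x\rangle_R}.$$
Here $\Lambda\ge1$ is a fixed constant, so large that $|t_b|\le t_0/2$ for $x\in A_J$.

On $A_J$ we have $2^{J-1}\le|x|\le2^{J+1}$, and $\max_b|b\cdot x|\ge\eta\max_i|x_i|$. So there is $t_1>0$, independent of $J$, with
$$t_1\le\max_b|t_b|\le t_0/2\qquad\text{on }A_J\times\mathbb T^d. \tag{9}$$
Choose a real $g\in C_c^\infty((-t_0,t_0)\setminus\{0\})$ with $g(t)=1$ for $t_1\le|t|\le t_0/2$. Define
$$G(t)=\int_0^tg^2,\qquad\varphi_b=G(t_b),\qquad Q_b=\operatorname{Op}(\varphi_b).$$
The functions $\varphi_b$ and $g(t_b)$ are smooth in $x\in\mathbb R^d$ and vanish for $|x|\le cR$. Their $\xi$-derivatives are bounded, and each $x$-derivative gains a factor $\langle x\rangle_R^{-1}$. Both therefore belong to $S^1(\mu)$. We drop the index $b$ in Steps 2–4.

*Step 2: the full commutator.* We have
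$$[H,Q]=(H-\bar z)Q-Q(H-z)+(\bar z-z)Q$$
and $|\operatorname{Im}z|\,\|u\|^2=|\operatorname{Im}\langle u,f\rangle|\le\mathcal E$. Hence $[H,Q]\equiv0$.

*Step 3: the kinetic term.* Taylor's formula gives
$$i[\Delta,Q]=\operatorname{Op}(v\cdot\nabla_x\varphi)+O(\mu\langle x\rangle^{-2}).$$
By direct differentiation,
$$v\cdot\nabla_x\varphi=p^2+\frac{g(t)^2}{\langle x\rangle_R}\,(b\cdot v-\sigma),\qquad p=\frac{g(t)}{\langle x\rangle_R^{1/2}}\Big(\sigma-t\,\frac{x\cdot v}{\langle x\rangle_R}\Big)^{1/2}.$$
The expression under the root is at least $\sigma/2$ when $|t|\le t_0$. So $p$ is real and belongs to $S^1(\mu^{1/2}\langle x\rangle^{-1/2})$.

The second summand quantizes to $O(\mu\langle x\rangle^{-1})\psi(D)$ with $\psi=b\cdot v-\sigma\in C_c^\infty(U_1)$. It is $\equiv0$ by Lemma 5, (5) and (8). By (4),
$$i[\Delta,Q]\equiv\operatorname{Op}(p)^*\operatorname{Op}(p).$$

*Step 4: the potentials.* By (3) and (8), $[V,Q]\equiv0$. Fix $\kappa\in K$ and put $\varphi^\kappa(x,\xi)=\varphi(x,\xi)-\varphi(x,\xi+\kappa)$. Then
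$$[w_\kappa e_\kappa,Q]=[w_\kappa,Q]e_\kappa+w_\kappa e_\kappa\operatorname{Op}(\varphi^\kappa),$$
and the first term is $\equiv0$ by (3).

The symbol $\varphi$ depends on $\xi$ only through $a(\xi)$. So $\varphi^\kappa$ vanishes for $\xi$ outside the compact set $F=\operatorname{supp}(a(\cdot+\kappa)-a)$. Admissibility gives $\ell(\xi)+\ell(\xi+\kappa)\ge N$ on $F$. The open sets $U_n\cap(U_{N-n}-\kappa)$, $0\le n\le N$, therefore cover $F$. Choose smooth functions $\pi_n$, compactly supported in these sets, with $\sum\pi_n=1$ on $F$. It remains to treat
$$T_n=w_\kappa e_\kappa\operatorname{Op}(\varphi^\kappa\pi_n)=O(\mu\langle x\rangle^{-\beta}).$$

Choose real $\psi\in C_c^\infty(U_n)$ and $\tilde\psi\in C_c^\infty(U_{N-n})$, equal to $1$ on $\operatorname{supp}\pi_n$ and on $\operatorname{supp}\pi_n+\kappa$ respectively. Then $T_n=T_n\psi(D)$. By (3), (4) and $\langle x\rangle^{-\beta}\le\varepsilon$,
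$$\tilde\psi(D)T_n=[\tilde\psi(D),w_\kappa]e_\kappa\operatorname{Op}(\varphi^\kappa\pi_n)+w_\kappa e_\kappa\tilde\psi(D+\kappa)\operatorname{Op}(\varphi^\kappa\pi_n)=T_n+O(\mu\varepsilon\langle x\rangle^{-1}).$$
Apply Lemma 5 to $\psi$, and its adjoint form to $\tilde\psi$. Using (5) and (8),
$$T_n\equiv\tilde\psi(D)T_n\psi(D)=O(\mu\langle x\rangle^{-\beta}\omega_n\omega_{N-n})+O(1)(H-z)+(H-\bar z)O(1)\equiv0 .$$
Thus $[W,Q]\equiv0$.

*Step 5: conclusion.* Steps 2–4 give $\|\operatorname{Op}(p_b)u\|^2\le C\mathcal E$ for each $b$. By (9), $\Sigma=\sum_bp_b^2\ge c2^{-J}$ on $A_J\times\mathbb T^d$. Hence $r_b=1_{A_J}2^{-J/2}p_b/\Sigma$ belongs to $S^0(1)$, and (4) gives
$$2^{-J/2}1_{A_J}=\sum_b\operatorname{Op}(r_b)\operatorname{Op}(p_b)+O(\mu^{1/2}\langle x\rangle^{-3/2}).$$
Applying this to $u$ yields $\alpha_J(u)^2\le C\mathcal E$.

Lemma 5 was used for finitely many cutoffs, none depending on $J$ or $M$. These determine $\mathcal U$. ∎

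## 4. From the estimate to the LAP

**Proposition 7.** *If the conclusion of Proposition 6 holds at every point of an open set $\Omega$, then $H$ satisfies the LAP on $\Omega$.*

*Proof.* Let $I\subset\Omega$ be a compact interval. By compactness, (7) holds uniformly in a complex neighbourhood of $I$. By dominated convergence,
$$o_J:=\sum_j\varepsilon_j\min(1,2^{j-J})\to0\qquad(J\to\infty).$$

*Properties 1 and 2.* Let $u\in B_0^*$ and $Hu=Eu$ with $E\in I$. Fix $s>0$ and put $Z_L=\sup_j2^{s\min(j,L)}\alpha_j(u)^2<\infty$. We have
$$2^{s\min(J,L)}\min(1,2^{s(j-J)})\le2^{s\min(j,L)}.$$
So (7) with $M=s+1$ gives $2^{s\min(J,L)}\alpha_J(u)^2\le C_M\,o_JZ_L$.

Choose $J_0$ with $C_Mo_J\le\frac12$ for $J>J_0$. Then $Z_L\le2^{sJ_0}\|u\|_*^2$. Letting $L\to\infty$,
$$\alpha_j(u)^2\le C_s2^{-sj}\|u\|_*^2,$$
uniformly in $E\in I$. This proves property 2. Since $\|u\|_*\le\|u\|$, it also shows that the normalized eigenfunctions with eigenvalues in $I$ form a precompact subset of $\ell^2$. This proves property 1.

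*Property 3.* Let $I'\subset\Omega$ be a compact interval containing $I$ in its interior, and let $P_0=P1_{I'}(H)$. This projection has finite rank and its range lies in $B$, so it is bounded on $B$. The operators $(H-z)^{-1}(P-P_0)$ are uniformly bounded on $\ell^2$ for $\operatorname{Re}z\in I$. It therefore suffices to bound $(H-z)^{-1}(1-P_0)$.

Suppose there is no such bound. Then there are nonreal $z_n$ with $\operatorname{Re}z_n\in I$, and $u_n\in\ell^2$, such that
$$P_0u_n=0,\qquad\|u_n\|_*=1,\qquad\|(H-z_n)u_n\|_B\to0 .$$
Since $\|u_n\|\ge1$, we have $\operatorname{Im}z_n\to0$. Along a subsequence, $z_n\to E\in I$ and $u_n\to u$ pointwise, with $Hu=Eu$.

By (7) with $M=1$, we have $\alpha_J(u_n)^2\le c_n+Co_J$ for all $J\ge1$, where $c_n\to0$. This has two consequences. First, $u\in B_0^*$. Second, for large $n$ the supremum defining $\|u_n\|_*=1$ is attained in a fixed finite set of indices, so $u\neq0$.

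By property 2, $u$ is an eigenfunction and lies in $B$. Hence $0=\langle u,u_n\rangle\to\|u\|^2$, a contradiction. ∎

## 5. Construction of admissible fields

A *cluster* is an equivalence class in $X$ for the relation generated by $\xi-\xi'\in\Gamma_N$.

**Lemma 8.** *Suppose that every cluster $\mathcal C$ is finite and satisfies $0\notin\operatorname{conv}v(\mathcal C)$. Then there is an admissible field at $E$.*

*Proof.* If $X=\emptyset$, take $a=0$. Otherwise form a graph on $\mathbb T^d$ by joining $\xi$ to $\xi+\kappa$ whenever $\kappa\in K$ and $\xi\in Y_\kappa$. Fix $\xi_0\in X$, with cluster $\mathcal C$ and graph component $\mathcal D$.

Every $\xi\in\mathcal D$ has $\ell(\xi)\le N-1$. Choose $\xi^\flat\in X$ with $\xi-\xi^\flat\in\Gamma_{\ell(\xi)}$. Along an edge,
$$(\xi+\kappa)^\flat-\xi^\flat\in\Gamma_{\ell(\xi)+\ell(\xi+\kappa)+1}\subset\Gamma_N .$$
So $\xi^\flat\in\mathcal C$ for all $\xi\in\mathcal D$. Consequently $\mathcal D\subset\mathcal C+\Gamma_{N-1}$ is finite, and $\mathcal D\cap X\subset\mathcal C$.

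By separation there is $\mathbf n\in\mathbb R^d$ with $\mathbf n\cdot v>0$ on $\mathcal C$. Let $\chi\ge0$ be smooth, with $\chi(0)>0$ and support in a small ball about $0$. Put
$$a_{\xi_0}(\xi)=\mathbf n\sum_{\zeta\in\mathcal D}\chi(\xi-\zeta).$$
If the radius is small, the balls about points of $\mathcal D\setminus X$ miss $X$, and $\mathbf n\cdot v>0$ on the remaining balls. Thus $a_{\xi_0}\cdot v\ge0$ on $X$, with strict inequality near $\xi_0$.

The function $a_{\xi_0}(\cdot+\kappa)-a_{\xi_0}$ is supported in the balls about the points of the symmetric difference $\mathcal D\,\triangle\,(\mathcal D-\kappa)$. This finite set misses $Y_\kappa$: for $\zeta\in Y_\kappa$ we have $\zeta\in\mathcal D$ if and only if $\zeta+\kappa\in\mathcal D$. As $Y_\kappa$ is closed, the function vanishes near $Y_\kappa$ when the radius is small.

By compactness of $X$, a finite sum of the fields $a_{\xi_0}$ is admissible. ∎

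By Propositions 6 and 7, it remains to check the hypothesis of Lemma 8 for $E\notin\mathcal T$.

### Proof of Theorem 1

Here $K=\{\pm k\mathbf 1\}$. Let $E\ne2d$. Each cluster lies on a circle $\xi+\mathbb T\mathbf 1$, on which
$$h(\xi+t\mathbf 1)-E=2d-E-2\operatorname{Re}\Big(e^{it}\sum_le^{i\xi_l}\Big).$$
This function has at most two zeros $t\in\mathbb T$, so clusters have at most two points.

For a one-point cluster, $v(\xi)=0$ forces $E\in\{0,4,\dots,4d\}$. These are the points of $\mathcal T$ with $j=0$.

A two-point cluster has the form $\zeta\pm s\mathbf 1$, where $s=jk/2$, $1\le j\le N$ and $\sin s\ne0$. The equations $h(\zeta\pm s\mathbf 1)=E$ are equivalent to
$$\sum_i\sin\zeta_i=0,\qquad E=2d-2\cos s\sum_i\cos\zeta_i. \tag{10}$$
Since $E\ne2d$, both $\cos s$ and $\sum_i\cos\zeta_i$ are nonzero.

Suppose that a convex combination of the two velocities vanishes. Then, for some $\lambda\in[-1,1]$,
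$$\cos s\,\sin\zeta_i+\lambda\sin s\,\cos\zeta_i=0\qquad(1\le i\le d).$$
Summing over $i$ gives $\lambda=0$, and then $\sin\zeta_i=0$ for every $i$. Thus $\sum_i\cos\zeta_i\in\{-d,-d+2,\dots,d\}$, and (10) gives $E\in\mathcal T$.

Finally let $d=1$ and $E=2$. Then $X=\{\pm\pi/2\}$, and $v\neq0$ on $X$. The two points form one cluster only if $\cos(jk/2)=0$ for some $j\le N$. In that case $2$ already belongs to the first set in the definition of $\mathcal T$. ∎

### Proof of Theorem 2

We use the following result of Evertse, Schlickewei and Schmidt.

**Theorem** [ESS, Theorem 1.1]. *Let $\mathcal G\subset(\mathbb C^*)^n$ be a subgroup of finite rank $r$, and let $c_1,\dots,c_n\in\mathbb C^*$. The equation $c_1z_1+\dots+c_nz_n=1$ has at most $\exp((6n)^{3n}(r+1))$ solutions $z\in\mathcal G$ for which no nonempty subsum of the left side vanishes.*

We claim that $\#\big(X\cap(\xi+\Gamma)\big)\le L$ for all $\xi$ and all $E\ne2d$, where $L$ depends only on $d$ and $\Gamma$.

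Let $\mathcal Y=\{0,\pm e_1,\dots,\pm e_d\}$. For $\gamma\in\Gamma$, the equation $h(\xi+\gamma)=E$ reads
$$\sum_{y\in\mathcal Y}c_ye^{iy\cdot\gamma}=0,\qquad c_0=E-2d,\qquad c_y=e^{iy\cdot\xi}\quad(y\ne0).$$
All the coefficients are nonzero. For each solution, partition $\mathcal Y$ into blocks that give minimal vanishing subsums. Each block has at least two elements.

Divide each block sum by one of its terms and apply the theorem, with $\mathcal G$ a homomorphic image of $\Gamma$. It follows that the ratios $e^{i(y-y')\cdot\gamma}$, for $y,y'$ in a common block, take a number of values bounded in terms of $d$ and $\Gamma$.

Suppose that two solutions have the same partition and the same ratios. Their difference $\gamma^*$ satisfies $y\cdot\gamma^*=y'\cdot\gamma^*$ whenever $y,y'$ share a block. The block containing $0$ shows that some coordinate of $\gamma^*$ vanishes. The block containing $e_i$ shows that $2\gamma_i^*=0$, or that $\gamma_i^*=\pm\gamma_l^*$ for some $l\ne i$. As $2\gamma^*$ is not degenerate, it has finite order. The torsion subgroup of the finitely generated group $\Gamma$ is finite, so the claim follows.

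For $E\neq2d$, every cluster therefore has the form $\xi+S$ with $S\subset\Gamma_{NL}$. There are finitely many such sets $S$. Consider
$$\Phi_S(\xi,t)=\sum_{\gamma\in S}t_\gamma\,h(\xi+\gamma)\qquad\text{on}\qquad\mathbb T^d\times\Big\{t\in\mathbb R^S:\sum t_\gamma=1\Big\}.$$
If $\xi+S\subset X$ and $\sum t_\gamma v(\xi+\gamma)=0$, then $(\xi,t)$ is a critical point of $\Phi_S$ with value $E$.

In the variables $\cos\xi_i,\sin\xi_i,t_\gamma$, the function $\Phi_S$ is a polynomial on a smooth real algebraic set. Its set of critical values is semialgebraic by the Tarski–Seidenberg theorem and null by Sard's theorem, so it is finite. Let $\mathcal T$ consist of $2d$ and the critical values of all the $\Phi_S$. ∎

## 6. Proof of Theorem 3

Now $\beta=N=1$. In part (d) we take $K=\emptyset$ and $H=\Delta+V+W'$. In all four parts $V$ satisfies (L′). We choose $\varepsilon$ as before, except that the condition on $V$ becomes
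$$|\delta_iV|\le\varepsilon\langle x_i\rangle^{-1}.$$

In (6), all terms after the first are now $O(\varepsilon)$, also when $W$ is replaced by $W'=O(\langle x\rangle^{-1})$. So Lemma 5 holds with $\omega_0=1$ and $\omega_1=\varepsilon$, and these weights satisfy (5).

The only other use of (L) was to show $[V,Q]\equiv0$. Propositions 6 and 7 therefore apply once we verify this relation, together with $[W',Q]\equiv0$ in part (d).

Call a field $a$ *separable* if each component $a_i$ depends only on $\xi_i$.

**Lemma 9.** *If $a$ is separable, then $[V,Q]\equiv0$.*

*Proof.* The fields $b$ are also separable, so
$$\partial_{\xi_i}\varphi=g(t)^2\,b_i'(\xi_i)\,x_i/\langle x\rangle_R\in S^0(\mu\langle x_i\rangle\langle x\rangle^{-1}).$$
Hence $|\varphi_y(x)|\le C_L\mu\langle x_i\rangle\langle x\rangle^{-1}\langle y\rangle^{-L}$ whenever $y_i\ne0$. Moreover,
$$|V(x+y)-V(x)|\le C\langle y\rangle^C\varepsilon(x)\sum_{i:\,y_i\ne0}\langle x_i\rangle^{-1}.$$
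The matrix entries of $[V,Q]$ are $(V(x)-V(x+y))\varphi_y(x)$. So $[V,Q]=O(\mu\varepsilon\langle x\rangle^{-1})$. ∎

**Lemma 10.** *Suppose that the potential $H-\Delta$ is $O(\langle x\rangle^{-\rho})$ with $0<\rho\le1$. Let $s>1-\rho/2$, and take $\theta<s+\rho/2-1$ in the choice of $\varepsilon$. Then*
$$O\Big(\mu\langle x\rangle^{-s}\sum_i\langle x_i\rangle^{-1}\Big)\equiv0.$$

*Proof.* The set $\{t\in\mathbb T:|2\cos t-\lambda|\le\tau\}$ has measure at most $C\sqrt\tau$, uniformly in $\lambda\in\mathbb R$. Therefore
$$\int_{\mathbb T}\frac{dt}{\tau^2+(2\cos t-\lambda)^2}\le C\tau^{-3/2}.$$
Cauchy–Schwarz in $\xi_i$ and Plancherel in the other variables now give, for $F\in\ell^2$ and $n\in\mathbb Z$,
$$\sum_{x:\,x_i=n}|F(x)|^2\le C\big(\tau^{1/2}\|F\|^2+\tau^{-3/2}\|(\Delta-z)F\|^2\big).$$

Take $\tau=2^{-j\rho}$ and $F=\chi_ju$. Here $\chi_j=1$ on $A_j$, $\chi_j$ is supported in $A_j$ and the adjacent shells, and its differences are bounded by $C2^{-j}$. With $\tilde A_j=\bigcup_{|l-j|\le2}A_l$,
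$$\|(\Delta-z)F\|\le C\|f\|_{\tilde A_j}+C\tau\|u\|_{\tilde A_j}.$$
Sum over $|n|\le2^{j+1}$ with weight $\langle n\rangle^{-1}$. This gives
$$\sum_{x\in A_j}\frac{|u(x)|^2}{\langle x\rangle^{s}\langle x_i\rangle}\le C(j+1)\Big(2^{-j(s+\rho/2)}\|u\|^2_{\tilde A_j}+2^{j(3\rho/2-s)}\|f\|^2_{\tilde A_j}\Big).$$
Since $s+\rho/2>1+\theta$ and $3\rho/2-s<2\rho-1\le1$, the right side is at most
$$C\varepsilon_j2^{-j}\|u\|_{\tilde A_j}^2+C2^j\|f\|_{\tilde A_j}^2 .$$
Multiplying by $\sup_{A_j}\mu$ and summing over $j$ gives at most $C\mathcal E$. ∎

In parts (c) and (d) we may assume $\rho\le1$.

**Part (d).** The field $a=v$ is separable, and it is admissible for $E\notin\{0,4,\dots,4d\}$. Lemma 9 handles $V$. Since $d\ge2$,
$$|W'|\le C\prod_i\langle x_i\rangle^{-1}\le C\langle x\rangle^{-1}\sum_i\langle x_i\rangle^{-1}.$$
Lemma 10 with $s=1$ gives $[W',Q]\equiv0$.

**Part (c).** Use the field from the proof of Theorem 1. By (3), $[V,Q]=O(\mu\langle x\rangle^{-\rho}\sum_i\langle x_i\rangle^{-1})$. Lemma 10 applies with $s=\rho$, because $\rho>2/3$.

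**Part (b).** By (10) with $s=k/2$, the sets $Y_{\pm k\mathbf 1}$ are empty when $|E-2d|>2d|\cos(k/2)|$. So the separable field $a=v$ is admissible, and Lemma 9 applies.

**Part (a).** Write $E=4-2\lambda$, so that $X=\{\cos\xi_1+\cos\xi_2=\lambda\}$. By (b), we may assume
$$0<|\lambda|<2|\cos(k/2)|,\qquad|\lambda|\ne2\cos^2(k/2).$$
By Lemma 9, it suffices to construct a separable admissible field.

Define $\vartheta\in(0,\pi)$ by $\lambda=2\cos(k/2)\cos\vartheta$, and put $\vartheta_\pm=\vartheta\pm k/2$. Since $\lambda\neq0$, the solutions of (10) with $s=k/2$ are $\zeta=\pm(\vartheta,-\vartheta)$. Hence
$$Y_{k\mathbf 1}=\{(\vartheta_-,-\vartheta_+),\,(-\vartheta_+,\vartheta_-)\},\qquad Y_{-k\mathbf 1}=Y_{k\mathbf 1}+k\mathbf 1 .$$
The numbers $s_\pm=\cos\vartheta_\pm$ satisfy $s_++s_-=\lambda$. They are distinct points of $(-1,1)$, because
$$s_--s_+=2\sin\vartheta\sin(k/2)\ne0,\qquad\sin\vartheta_+\sin\vartheta_-=\cos^2(k/2)-\cos^2\vartheta\ne0 .$$
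Also $c:=\sin\vartheta_++\sin\vartheta_-=2\sin\vartheta\cos(k/2)\ne0$.

Define a smooth function $F_1$ near $s_\pm$ by $F_1(\cos t)=c\sin t$ for $t$ near $\vartheta_\pm$. Then $F_1(s_+)+F_1(s_-)=c^2>0$. Choose a smooth cutoff $0\le\chi\le1$, equal to $1$ near $s_\pm$ and invariant under $s\mapsto\lambda-s$. Take its support inside $(-1,1)$ and so close to $\{s_+,s_-\}$ that $F_1(s)+F_1(\lambda-s)>0$ there. Put
$$F(s)=\chi(s)F_1(s)+(1-\chi(s))(1-s^2),\qquad a_i(\xi)=\frac{F(\cos\xi_i)}{\sin\xi_i}.$$

Each $a_i$ is a smooth odd function of $\xi_i$. It equals $c$ near $\vartheta_\pm$ and $-c$ near $-\vartheta_\pm$, which gives the required invariance near $Y_{\pm k\mathbf 1}$.

On $X$, with $s=\cos\xi_1$, we have $\frac12a\cdot v=F(s)+F(\lambda-s)$. This is a convex combination of $F_1(s)+F_1(\lambda-s)$ and $\sin^2\xi_1+\sin^2\xi_2$. The latter is positive because $\lambda\notin\{0,\pm2\}$. So $a$ is admissible. ∎

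## 7. Proof of Proposition 4

We use a Wigner–von Neumann construction along one direction, in the spirit of [FS].

Choose $\sigma\in\{\pm1\}^d$ with $\sum\sigma_i=m$. Write $\sigma^x=\prod\sigma_i^{x_i}$, and let $x_\perp$ be the orthogonal projection of $x$ onto $\sigma^\perp$. Put
$$E=2d-2m\cos(k/2),\qquad w(x)=8\sin(k/2)\,\frac{\sigma\cdot x}{|x|^2},\qquad\vartheta=\tfrac k2\,\mathbf 1\cdot x,$$
with $w(0)=0$. Thus $H=\Delta+w\sin2\vartheta$. Fix a nonzero $\chi\in C_c^\infty(\sigma^\perp\setminus\{0\})$. For large $R$ let
$$\phi=\frac{R^2}{|x|^2}\chi(x_\perp/R),\qquad\phi_1=-\frac{w\phi}{8m\sin k\,\sin(k/2)},\qquad u_R=\sigma^x(\phi\cos\vartheta+\phi_1\sin3\vartheta).$$

For any function $F$,
$$(\Delta-E)(\sigma^xF)=\sigma^x\Big(2m\cos(k/2)F-\sum_i\sigma_i\big(F(x+e_i)+F(x-e_i)\big)\Big).$$
By Taylor's formula, the following hold up to errors bounded by $C|x|^{-2}$ and supported where $|x_\perp|\asymp R$:
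$$\begin{aligned}
(\Delta-E)(\sigma^x\phi\cos\vartheta)&\approx2\sin(k/2)\,\sigma^x(\sigma\cdot\nabla\phi)\sin\vartheta=-\tfrac12\sigma^xw\phi\sin\vartheta,\\
(\Delta-E)(\sigma^x\phi_1\sin3\vartheta)&\approx4m\sin k\,\sin(k/2)\,\sigma^x\phi_1\sin3\vartheta=-\tfrac12\sigma^xw\phi\sin3\vartheta,\\
(w\sin2\vartheta)\,u_R&\approx\tfrac12\sigma^xw\phi\,(\sin\vartheta+\sin3\vartheta).
\end{aligned}$$
The main terms cancel, so
$$\|(H-E)u_R\|_B\le C\sum_{2^j\ge cR}2^{j/2}\,2^{-2j}\,(2^jR^{d-1})^{1/2}\le CR^{(d-3)/2}.$$
A similar sum shows that $u_R\in B$. Since $\cos^2\vartheta+\cos^2(\vartheta+k/2)\ge c>0$, we also have $\|u_R\|_*\ge cR^{(d-1)/2}$.

The functions $\hat u_R=u_R/\|u_R\|_*$ therefore satisfy $\|(H-E)\hat u_R\|_B\to0$, and they are supported in $|x|\ge cR$.

Suppose that the LAP held near $E$, and let $P_0$ be as in Section 4. Its range is a finite-dimensional subspace of $B$, so $\|P_0\hat u_R\|_*\to0$. Apply the resolvent bound to $(H-z)\hat u_R$ and let $z\to E$. This gives
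$$\|(1-P_0)\hat u_R\|_*\le C\|(H-E)\hat u_R\|_B\to0,$$
contradicting $\|\hat u_R\|_*=1$. ∎
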